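\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathbf e}
\newcommand{\Kl}{\mathrm{Kl}}

\title{Gravitational index of the NS5-F1-P black string\\ to all orders in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the on-shell action of the supersymmetric, non-extremal saddles of the three-charge black string to all orders in $\alpha'$, at string tree level. We work in the NS5-F1-P frame, in type II and in heterotic string theory, and include all modular images, spectral flows and orbifolds of the basic saddle. In asymptotically flat space we show that supersymmetry and regularity of the $B$-field fix the action of any such solution, whatever the higher-derivative couplings are. It is uncorrected in type II and receives two finite shifts in the heterotic theory. In the fivebrane decoupling limit we construct the saddles at arbitrary temperature as exact worldsheet CFTs with four spacetime supercharges, and obtain the same action independently. The heterotic saddle reproduces the D1-D5-P index in the type IIA Cardy limit, which lies outside the range of supergravity. In type II on $T^4$, the saddles reproduce the exponent and the Kloosterman sum of every term in the Rademacher expansion whose order is coprime to the number of fivebranes, also when momentum and winding have common factors.
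\end{abstract}

\section{Introduction}

A supersymmetric index can be computed at any inverse temperature $\beta$. In gravity the computation is a Euclidean path integral, and its saddles are complex solutions that preserve supersymmetry without being extremal \cite{CCMM,IKT}. The microscopic index of the three-charge black string is known exactly, so one can ask how much of it these saddles capture beyond the supergravity approximation. In this paper we compute their action exactly in $\alpha'$.

\medskip
\noindent\textbf{Index saddles.}
Georgescu, Murthy and Svesko \cite{GMS} and Nanda, Shanmugapriya and Virmani \cite{NSV} found the index saddle of the D1-D5-P string in two-derivative supergravity, building on five-dimensional work \cite{ACS,CRT24}. Its action is independent of $\beta$ and gives the Cardy growth of the elliptic genus. The paper \cite{GMS} ends by asking for the saddles, and their action, in the linear dilaton throat of the S-dual NS5-F1-P system.

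Cassani, Ruip\'erez and Turetta \cite{CRT26} then obtained an infinite family of two-center saddles, again at two derivatives, and matched their actions and phases to terms of the Farey tail. Lee and Li \cite{LL} related the horizonless AdS$_3$ orbifolds to polar states, using the tensionless string.

\medskip
\noindent\textbf{Stringy corrections.}
Four-derivative corrections to the asymptotically flat three-charge black hole have been computed to first order \cite{CRT4d,Ruiperez,Cai}, and equivariant methods for such terms are developed in \cite{CT,GGPS}. There are all-order results for four-dimensional saddles in terms of the topological string \cite{OSV}. Corrections for the two-charge heterotic string are studied in \cite{CMT}, and temperature and moduli independence is the subject of \cite{TM}.

On the worldsheet, null-gauged WZW models describe horizonless NS5-F1-P backgrounds \cite{MM,MMT,BIKT} and also three-charge black holes \cite{MT}. Exact coset thermodynamics of charged black holes, including the heterotic case, goes back to \cite{GK}. We borrow the null-gauging construction from these papers. From \cite{CMW} we borrow the fact that the tree-level action is a boundary term.

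\medskip
\noindent\textbf{The NS5-F1-P black string.}
We consider $N$ fivebranes on $S^1\times T^4$ and $w$ fundamental strings on $S^1$. Let $\tau$ be the potential for the momentum $n$, and $z$ the potential for $\ell=2J_L$. Set
\begin{equation}\label{levels}
\delta=\begin{cases}0&\text{type II},\\ 1&\text{heterotic},\end{cases}
\qquad \kappa=N-\delta,\qquad k_L=N+3\delta .
\end{equation}
The two-center saddles are labelled by integers $c>0$, $d$, $s$, $m$ and a vector $q$ in the Narain lattice of $T^4$. Our main result is that the labels obey
\begin{equation}\label{congruence}
dm+\kappa\,s(s+1)+\tfrac12q^2\equiv\delta \pmod c ,
\end{equation}
and that the tree-level action at fixed $N$ and $w$ is, to all orders in $\alpha'$,
\begin{equation}\label{main}
\boxed{\;I=\frac{2\pi i\,w}{c}\left[\,m+\frac{\kappa\,(cz+s+\frac12)^2-\frac14k_L}{c\tau+d}\right].}
\end{equation}
In terms of charges, \eqref{main} is the leading term at large $w$, exactly in $N$. For $\delta=0$ it shows that the actions of \cite{GMS,NSV,CRT26} are not renormalized. For $\delta=1$ it gives the complete correction.

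We give two independent derivations. The first applies to any asymptotically flat supersymmetric solution of the corrected equations with the two-center topology. It does not prove that the two-derivative solutions extend to corrected ones. The second applies in the fivebrane throat, where we construct the exact solutions. This answers the question of \cite{GMS}. We do not compute string loops.

\medskip
\noindent\textbf{Plan of the article.}
Section~\ref{sec:string} sets up the theory and the boundary conditions, and reduces the action to one unknown potential. Section~\ref{sec:index} determines this potential, first in flat space and then in the throat, and compares the result with the microscopic index. Two technical steps are carried out in the appendices.

\section{The NS5-F1-P black string}\label{sec:string}

\subsection{The theory}

We compactify on $T^4$ and set the RR fields to zero. The six-dimensional fields are the metric, the dilaton $\Phi$, the two-form $B$, scalars, and abelian gauge fields $A$. The charge lattice $\Gamma$ of the gauge fields is even and unimodular. It has signature $(4,4)$ and rank $r_\Gamma=8$ in type II, and signature $(20,4)$ and rank $r_\Gamma=24$ in the heterotic theory. Write $\cB=B/4\pi^2\alpha'$ and $h=H/4\pi^2\alpha'$.

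We use three standard properties of the tree-level effective theory, which hold at every order in $\alpha'$.

\medskip
\noindent\textbf{Dilaton dependence.} The Lagrangian is $e^{-2\Phi}\mathcal L$, where $\mathcal L$ is a local, gauge-invariant scalar that contains $\Phi$ only through its derivatives.

\medskip
\noindent\textbf{Bianchi identity.} Our gauge fields will be flat. Then
\begin{equation}\label{bianchi}
h=d\cB+\mathrm{CS}(\omega),\qquad dh=P(\cR,\cR),\qquad P(X,Y)=\frac{\delta}{16\pi^2}\,\mathrm{tr}\,XY ,
\end{equation}
where $\omega$ is the spin connection and $\cR$ its curvature. Adding torsion to $\omega$ is a field redefinition, so we use the Levi-Civita connection. If $T$ generates a rotation of one plane by $2\pi$, then
\begin{equation}\label{PTT}
P(T,T)=-\delta/2 .
\end{equation}

\noindent\textbf{Supersymmetry algebra.} On shell, two local supersymmetries close on a diffeomorphism and gauge transformations. Their parameters are covariant spinor bilinears, equal to the two-derivative ones up to derivative corrections.

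\subsection{Boundary conditions}

At infinity the metric approaches
\begin{equation}
ds^2=du\,d\bar u+dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2),\qquad u,\bar u=y\pm it_E ,
\end{equation}
and all fields have the usual $r^{-2}$ fall-off of a black string. We introduce real angles $x^t,x^y,x^\phi,x^\psi$ of unit period by
\begin{equation}
\begin{aligned}
u&=2\pi R\,(x^y+\tau x^t), &\qquad \phi&=2\pi(x^\phi+zx^t),\\
\bar u&=2\pi R\,(x^y+\bar\tau x^t), & \psi&=2\pi(x^\psi-zx^t).
\end{aligned}
\end{equation}
The dual vector fields $e_t,e_y,e_\phi,e_\psi$ generate a torus $\mathbb T$. Fermions are periodic along $e_t$ and $e_y$, which is equivalent to the condition $\beta\Omega_R=-2\pi i$ of \cite{GMS}. With $\hat\phi=d\phi/2\pi$ and $\hat\psi=d\psi/2\pi$, we fix
\begin{equation}\label{flux}
h\to-N\,d(\sin^2\theta)\wedge\hat\phi\wedge\hat\psi,\qquad \cB(e_t,e_y)\to b .
\end{equation}
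The complex structure and K\"ahler moduli of the asymptotic two-torus obey
\begin{equation}
\tau-\bar\tau=\frac{i\beta}{\pi R},\qquad \sigma,\bar\sigma=b\pm\frac{i\beta R}{2\pi\alpha'} .
\end{equation}
Barred and unbarred quantities are independent complex numbers. We set the Wilson lines along $e_y$ and the electric charges in $\Gamma$ to zero.

Let $M_5=\pi N\alpha'/4G_5$ be the fivebrane mass and write $\ee(x)=e^{2\pi ix}$. The path integral with these boundary conditions, multiplied by $e^{\beta M_5}$, is the index
\begin{equation}\label{index}
\mathcal Z=\mathrm{Tr}\,(-1)^Fe^{-\beta(M-M_{\rm BPS})}\,\ee(\tau n+\sigma w+z\ell),\qquad
M_{\rm BPS}=M_5+\frac{wR}{\alpha'}+\frac nR .
\end{equation}
Insertions that absorb fermion zero modes do not affect the classical action, and we suppress them.

\medskip
\noindent\textbf{Supersymmetry.}
The supercharges that define \eqref{index} are doublets of $SU(2)_R$, whose Cartan generator is proportional to $e_\phi+e_\psi$. They square to the Killing vector
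\begin{equation}\label{xi}
\xi=-2i\beta\,\partial_{\bar u}=e_t-\tau e_y-z(e_\phi-e_\psi),
\end{equation}
combined with a gauge transformation of $\cB$. A supersymmetric solution is invariant under this combination. Hence it carries a globally defined one-form $\Lambda$, the covariant gauge parameter, with
\begin{equation}\label{susy}
d\Lambda=\iota_\xi h+2P(\lambda_\xi,\cR),\qquad
\Lambda\to-\frac{\xi^\flat}{4\pi^2\alpha'}=\frac{i\beta\,du}{4\pi^2\alpha'}\quad\text{as }r\to\infty .
\end{equation}
Here $\lambda_\xi$ is the Lorentz parameter that accompanies $\xi$, and $D\lambda_\xi=\iota_\xi\cR$. By averaging we may take $\Lambda$ to be $\mathbb T$-invariant. In the interior $\Lambda$ has unknown corrections. Its limit has none, because derivatives of the fields vanish at infinity. This limit is the term $wR/\alpha'$ in $M_{\rm BPS}$.\footnote{The signs are correlated as follows. In the fivebrane throat both $\xi$ and $X=e_\phi+e_\psi$ give right-moving worldsheet currents, so $-dX^\flat/4\pi^2\alpha'=\iota_Xh$ on a sphere of radius $\sqrt{N\alpha'}$. This fixes the sign in \eqref{flux}. The sign of $P$ is then the one for which a K3 surface with holonomy $SU(2)_L$ carries $-24$ units of fivebrane charge.}

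\subsection{On-shell action}

The dilaton equation turns the Lagrangian into a total derivative. The action is therefore a surface term at infinity, where higher-derivative terms are negligible. Appendix~\ref{app:action} evaluates this term for an arbitrary supersymmetric solution and finds
\begin{equation}\label{IE}
I_E=\beta M_5 .
\end{equation}
This cancels the factor $e^{\beta M_5}$ in \eqref{index}. To fix the number of strings we integrate $\ee(-w\sigma)\mathcal Z$ over $b$. A saddle of this integral has action
\begin{equation}\label{Iw}
I=2\pi i\,w\,\sigma ,
\end{equation}
with $\sigma$ evaluated on the solution. It remains to find $\sigma$.

\section{Index of the NS5-F1-P black string}\label{sec:index}

\subsection{Two-center saddles}

By a two-center saddle we mean a $\mathbb T$-invariant supersymmetric solution, with flat gauge fields, whose orbit space is a half-plane bounded by three rods. The vectors $e_\phi$ and $e_\psi$ vanish on the two semi-infinite rods, and an integer vector $v$ vanishes on the horizon rod between them. We allow orbifold singularities at the two corners.

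The Killing spinors are neutral under $e_t$ and $e_y$, and have equal charges $\pm\frac12$ under $e_\phi$ and $e_\psi$. A spinor that does not vanish on the horizon has charge $\pm\frac12$ under $v$. Up to a Weyl reflection in $SU(2)_R$, this gives
\begin{equation}\label{v}
v=c\,e_t+d\,e_y+(s+1)\,e_\phi-s\,e_\psi .
\end{equation}
Black strings have $c>0$. The corners are smooth when $\gcd(c,d,s(s+1))=1$.

Since the charges in $\Gamma$ are fixed, the holonomy of $A$ along $e_t$ is integrated over. The holonomy along $v$ must be trivial, so
\begin{equation}\label{A}
A=-\frac qc\,dx^t,\qquad q\in\Gamma .
\end{equation}

These solutions exist at two derivatives. For $c=1$ and $d=s=0$ the solution is the S-dual of the saddle of \cite{GMS}, and it involves only fields common to the two string theories. For general labels, take this solution at $(c\beta,\,c\tau+d,\,cz+s)$ and divide by the $\mathbb Z_c$ generated by a unit translation along $e_t$. The resulting geometries are those of \cite{CRT26}.

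\subsection{Index condition}\label{sec:flat}

We now show that a two-center saddle exists only at one value of $\sigma$ for each choice of labels. The idea is that \eqref{susy} provides a constant function, which can be evaluated both at infinity and on the horizon.

\medskip
\noindent\textbf{A conserved quantity.}
Away from the rods, choose a $\mathbb T$-invariant frame and an invariant $\cB$. For generators $X,Y$ of $\mathbb T$, write $\omega_X=\iota_X\omega$ and define
\begin{equation}\label{E}
E(X,Y)=\cB(X,Y)-P(\omega_X,\omega_Y).
\end{equation}
In an invariant frame $\iota_\xi\cR=-D\omega_\xi$ and $\lambda_\xi=-\omega_\xi$. Contracting $\mathrm{CS}=P(\omega,\cR)-\frac16P(\omega,[\omega,\omega])$ with $\xi$ gives
\begin{equation}
\iota_\xi\mathrm{CS}=2P(\omega_\xi,\cR)-dP(\omega_\xi,\omega).
\end{equation}
We also have $\iota_\xi d\cB=-d\iota_\xi\cB$. Thus \eqref{susy} says that $\Lambda+\iota_\xi\cB+P(\omega_\xi,\omega)$ is closed. This form is invariant, so its contraction with $v$ is constant:
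\begin{equation}\label{conserved}
\Lambda(v)-E(v,\xi)=\text{const}.
\end{equation}

\noindent\textbf{Regularity.}
Let $\varsigma=dx^\phi+dx^\psi$, which equals one on each of the three rod vectors $v_a$. Appendix~\ref{app:reg} derives the following conditions.
\begin{enumerate}
\item[(i)] On the rod where $v_a$ vanishes, $E(v_a,\cdot\,)$ is a constant covector, and $E(v_a,v_a)=\delta/2$.
\item[(ii)] Modulo integer covectors, it equals $\frac\delta2\varsigma$ on the semi-infinite rods and $\frac\delta2\varsigma+\frac{q^2}{2c}dx^t$ on the horizon.
\item[(iii)] Where two rods meet, $E(v_a,v_b)+E(v_b,v_a)=0$.
\end{enumerate}

At infinity we use the Cartesian frame rotated by the angles $\phi$ and $\psi$. In this frame $\omega=T_\phi\hat\phi+T_\psi\hat\psi$, where $T_\phi$ and $T_\psi$ rotate orthogonal planes, and $\mathrm{CS}(\omega)=0$. By \eqref{PTT} and \eqref{flux},
\begin{equation}\label{Einf}
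E\to C-N\sin^2\theta\,\hat\phi\wedge\hat\psi+\tfrac\delta2\big(\hat\phi\otimes\hat\phi+\hat\psi\otimes\hat\psi\big),
\end{equation}
where $C$ is a constant two-form with $C_{ty}=b$. Condition (ii) at $\theta=0$ and $\theta=\pi/2$ fixes its other components up to integers. After a large gauge transformation,
\begin{equation}\label{C}
C_{\phi t}=-\tfrac\delta2z,\qquad C_{\psi t}=-\big(N-\tfrac\delta2\big)z,\qquad C_{\phi\psi}=\tfrac\delta2,\qquad C_{\phi y}=C_{\psi y}=0 .
\end{equation}
The covectors on the two semi-infinite rods are then
\begin{equation}\label{axes}
E(e_\phi,\cdot\,)=\tfrac\delta2\varsigma,\qquad E(e_\psi,\cdot\,)=\kappa\,dx^\phi+\tfrac\delta2\varsigma ,
\end{equation}
with $\kappa=N-\delta$.

Let $\mu=E(v,\cdot\,)$ be the covector on the horizon. Condition (ii) quantizes two of its components, and (iii) with \eqref{axes} fixes the other two:
\begin{equation}\label{mu}
\mu_t\in\mathbb Z+\frac{q^2}{2c},\qquad \mu_y\equiv m\in\mathbb Z,\qquad
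\mu_\phi=-\frac\delta2,\qquad \mu_\psi=-\kappa(s+1)-\frac\delta2 .
\end{equation}
The remaining condition $\mu(v)=\delta/2$ becomes
\begin{equation}\label{level}
c\mu_t+dm+\kappa\,s(s+1)=\delta .
\end{equation}
It has a solution for $\mu_t$ precisely when \eqref{congruence} holds.

\medskip
\noindent\textbf{The constraint.}
We can now evaluate \eqref{conserved}. At infinity, \eqref{susy} gives $\Lambda(v)=(\sigma-b)(c\tau+d)$. Since $\hat\phi(\xi)=\hat\psi(\xi)=0$, equations \eqref{Einf} and \eqref{C} give
\begin{align}
E(v,\xi)=C(v,\xi)&=-b(c\tau+d)-\tfrac\delta2z(cz+s+1)+\big(N-\tfrac\delta2\big)z(cz+s)+\tfrac\delta2z\nonumber\\
&=-b(c\tau+d)+\kappa z(cz+s).
\end{align}
On the horizon $\Lambda(v)=0$, because $\Lambda$ is regular and $v$ vanishes. There we have
\begin{equation}
E(v,\xi)=\mu(\xi)=\mu_t-m\tau-\kappa(s+1)z .
\end{equation}
Equating the two values of \eqref{conserved}, we find
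\begin{equation}\label{Z}
Z\equiv\sigma(c\tau+d)-\kappa\big(cz^2+(2s+1)z\big)-m\tau+\mu_t=0 .
\end{equation}
Eliminating $\mu_t$ with \eqref{level} and completing the square gives
\begin{equation}\label{sigma}
\sigma=\frac mc+\frac{\kappa\,(cz+s+\frac12)^2-\frac14(\kappa+4\delta)}{c\,(c\tau+d)} .
\end{equation}
Since $\kappa+4\delta=k_L$, substituting in \eqref{Iw} proves \eqref{main}. The action is independent of $\beta$, $R$ and the string coupling. The only $\alpha'$ correction that entered is the Chern--Simons term in \eqref{bianchi}.

As a check, take $\delta=0$, $c=1$ and $d=s=m=0$, so that $I=2\pi iNw\,z(z+1)/\tau$. In the variables of \cite{GMS} we have $\varphi_n=2\pi iR\tau$, $\omega_L=2\pi i(2z+1)$ and $Q_1Q_5=NwR$. Their action at fixed $Q_1$ and $Q_5$ is $\beta\mathcal F+\varphi_1Q_1+\varphi_5Q_5=Q_1Q_5(\omega_L^2+4\pi^2)/4\varphi_n$, which agrees.

\subsection{Decoupling at finite temperature}\label{sec:throat}

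We next send the asymptotic string coupling to zero at fixed $\beta$ and $R$, keeping the fivebrane throat. Its worldsheet theory is a linear dilaton times a compact CFT $\mathcal C$ with target $SU(2)\times T^2\times T^4$ \cite{CHS}. The two-torus has moduli $\tau,\bar\tau,\sigma,\bar\sigma$. Along $e_t$ there is a Wilson line $z$ for the left-moving $SU(2)$ current, together with the Wilson line \eqref{A}.

The right-moving supersymmetric level is $k=N+\delta$. The heterotic shift is the known difference between the charge in the throat and the charge at infinity \cite{DGMS}. We take $N\ge2$.

\medskip
\noindent\textbf{Exact solution.}
Following \cite{MM,MMT}, we start from $SL(2,\mathbb R)\times\mathcal C$ and gauge one left-moving and one right-moving null current. The right-moving total currents of $SL(2,\mathbb R)$ and $SU(2)$ have level $k$. In type II so do the left-moving ones. The heterotic string has no left-moving fermions in these directions, so its left-moving levels are the bosonic ones, $k+2$ and $k-2$ \cite{KLL}. In both theories the left-moving levels are therefore the numbers $k_L$ and $\kappa$ of \eqref{levels}.

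Let $\mathcal O$ be the operator of $\mathcal C$ with winding numbers $(c,d)$ and momentum numbers $(m_t,m)$ on $T^2$, with lattice vector $q$, and whose $SU(2)$ part is the vacuum spectrally flowed by $2s+1$ units on the left and one unit on the right. This is an exponential of the bosons of the Cartan currents.

The Wilson lines shift its charges in the standard way. The vector $q$ becomes $q+cA(e_t)=0$, and the momentum $m_t$ becomes
\begin{equation}
\mu_t-\kappa\big(cz^2+(2s+1)z\big),\qquad \mu_t=m_t+\frac{q^2}{2c}.
\end{equation}
The right-moving momentum $p_R$ on $T^2$ then has null components proportional to $Z$ and $\bar Z$, with $p_R\cdot\xi\propto Z$. Here $Z$ is the polynomial in \eqref{Z}, and $\bar Z$ is obtained from it by $(\tau,\sigma)\to(\bar\tau,\bar\sigma)$. The Narain formula gives the weights of $\mathcal O$ as
\begin{equation}\label{weights}
\Delta_R=\frac k4+\frac{\pi^2\alpha'}{\beta^2}Z\bar Z,\qquad
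\Delta_L=\frac\kappa4(2s+1)^2+c\mu_t+dm+\frac{\pi^2\alpha'}{\beta^2}Z\bar Z .
\end{equation}

Write $\mathcal O=e^{i(Y_L+Y_R)}$. The currents $i\partial Y_L$ and $i\bar\partial Y_R$ have two-point coefficients $2\Delta_L$ and $2\Delta_R$. The timelike currents $J^3_{\rm sl}$ and $\bar J^3_{\rm sl}$ have coefficients $-k_L/2$ and $-k/2$. We gauge
\begin{equation}\label{null}
\mathcal J=J^3_{\rm sl}+i\partial Y_L,\qquad \bar{\mathcal J}=\bar J^3_{\rm sl}+i\bar\partial Y_R ,
\end{equation}
along with their superpartners. The gauging is free of anomalies if and only if $\Delta_L=k_L/4$ and $\Delta_R=k/4$, that is,
\begin{equation}\label{anomaly}
Z\bar Z=0,\qquad c\mu_t+dm+\kappa\,s(s+1)=\frac{k_L-\kappa}{4}=\delta .
\end{equation}
The second equation is \eqref{level}.

The ghosts lower the central charge from $18$ to $15$ on a supersymmetric side, and from $28$ to $26$ on the bosonic side. Each solution of \eqref{anomaly} therefore gives a critical string background, exactly in $\alpha'$. For complex moduli it is defined by continuation in the free-boson charges.

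\medskip
\noindent\textbf{Boundary conditions.}
The asymptotic region is probed by continuous-series primaries of $SL(2,\mathbb R)$. These have spin $\frac12+ip$ and $J^3$ eigenvalues $(\mathsf m,\bar{\mathsf m})$ with $\mathsf m-\bar{\mathsf m}\in\mathbb Z$. Spectrally flowed sectors give nothing new, since one unit of flow combined with $\mathcal O$ is a large gauge transformation.

Multiply such a primary by an operator of $\mathcal C$ with charges $(Q,\bar Q)$ under \eqref{null}. The gauge constraints set $(\mathsf m,\bar{\mathsf m})=-(Q,\bar Q)$, which is possible when $Q-\bar Q\in\mathbb Z$. This is mutual locality with $\mathcal O$, and it always holds because $\mathcal O$ belongs to $\mathcal C$. In Ramond sectors the odd $SU(2)$ flows produce a half-integer shift, which the $SL(2,\mathbb R)$ fermions cancel.

The primary has weight $(p^2+\frac14)/k$, as a linear dilaton wave does. Hence the scattering states are exactly those of the throat with compact factor $\mathcal C$, at the prescribed moduli.

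\medskip
\noindent\textbf{Supersymmetry.}
If $p_R=0$, the right-moving null current is $\bar J^3_{\rm sl}+\bar J^3_{\rm su}$. This is the current for a circular array of fivebranes, which has eight right-moving supercharges \cite{MM,BIKT}. Their currents are $e^{-\varphi/2+\tilde\varphi/2}S_\epsilon$, where $\varphi$ bosonizes the usual superghosts, $\tilde\varphi$ bosonizes those of the null gauging, and $\epsilon$ runs over two Weyl spinors along the fivebrane.

Turning on $p_R$ adds two terms to the BRST current, proportional to $\tilde c\;p_R\cdot\bar\partial X$ and $\tilde\gamma\;p_R\cdot\psi$. The first is regular next to a supercharge. In the second, the ghost and the fermion each contribute an inverse square root, giving a simple pole with residue proportional to $\slashed p_R\epsilon$. A supercharge therefore survives precisely if $\slashed p_R\epsilon=0$.

The four supercharges of the index obey $\slashed\xi\epsilon=0$. They are preserved if and only if $p_R\propto\xi$, which is the branch $Z=0$ of \eqref{anomaly}. This is \eqref{Z}.

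\medskip
\noindent\textbf{On-shell action.}
The solution has a free constant $\Phi_0$ in the dilaton. Far from the cap, a shift of $\Phi_0$ is undone by a translation along the throat, so $\Phi_0$ labels solutions with identical boundary conditions. The action is constant along such a family. Measured relative to the empty throat it is also proportional to $e^{-2\Phi_0}$, and so it vanishes, as it does for the two-dimensional black hole \cite{KKK}. This is the throat version of \eqref{IE}.

Fixing $w$ determines $\Phi_0$ and leads to \eqref{Iw}, hence again to \eqref{main}. The two shifts that came from the Chern--Simons term in Section~\ref{sec:flat} arise here from the current algebra levels.

\medskip
\noindent\textbf{Index solution.}
At leading order in $1/k$, where we may set $\delta=0$, the geometry follows by integrating out the gauge fields as in \cite{MM,MMT}. Define the throat fields
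\begin{equation}
\begin{aligned}
ds_0^2&=du\,d\bar u+k\alpha'(d\rho^2+d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2),\\
B_0&=4\pi^2\alpha'\big(C-k\sin^2\theta\,\hat\phi\wedge\hat\psi\big).
\end{aligned}
\end{equation}
Let $V=v/2\pi$, and use $ds_0^2$ for norms and for lowering indices. The $\mathcal C$ parts of the null currents correspond to the one-forms
\begin{equation}
\cA_{R,L}=V^\flat\pm\big(\iota_VB_0-2\pi\alpha'\mu\big).
\end{equation}
With $\Sigma=k\alpha'\sinh^2\rho+|V|^2$, the saddle is
\begin{equation}\label{geometry}
ds^2=ds_0^2-\frac{\cA_L\cA_R}{\Sigma},\qquad
B=B_0-\frac{\cA_L\wedge\cA_R}{2\Sigma},\qquad
e^{-2\Phi}=e^{-2\Phi_0}\frac{\Sigma}{k\alpha'} .
\end{equation}

Since $\cA_L(V)=\cA_R(V)=|V|^2$, the squared length of $V$ in this metric is $k\alpha'|V|^2\sinh^2\rho/\Sigma\simeq k\alpha'\rho^2$. The solution thus has a regular non-extremal horizon at $\rho=0$, where $\iota_v\cB=\mu$. If $ds_0^2$ is real, then $\Sigma>0$ everywhere. The string charge is proportional to $e^{-2\Phi_0}$ times the $T^2$ component of $\cA_L\wedge\cA_R$, and hence to $(c\tau+d)\bar Z$. Saddles with $w\ne0$ therefore have $Z=0$ and $\bar Z\neq0$, and are complex. The further limit $R^2/\alpha'\to\infty$ at fixed $\rho$ is the AdS$_3$ limit of \cite{GMS}.

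\subsection{Microscopic index}

To fix $n$ and $\ell$ we extremize $-I-2\pi i(n\tau+\ell z)$. In the variables $\tau'=c\tau+d$ and $z'=cz+s+\frac12$, the extremum lies at
\begin{equation}
z'=-\frac{\ell\tau'}{2\kappa w},\qquad \tau'=\frac{iw}{2}\sqrt{\frac{k_L}{nw-\ell^2/4\kappa}} .
\end{equation}
Each saddle then contributes
\begin{equation}\label{micro}
e^{S/c}\;\ee\!\left(\frac{nd-wm+\ell(s+\frac12)}{c}\right),\qquad
S=2\pi\sqrt{k_L\Big(nw-\frac{\ell^2}{4\kappa}\Big)} .
\end{equation}

\noindent\textbf{The leading saddle.}
In type II, $S=\pi\sqrt{4Nnw-\ell^2}$. In the heterotic theory,
\begin{equation}\label{Shet}
S=2\pi\sqrt{(N+3)\Big(nw-\frac{\ell^2}{4(N-1)}\Big)} .
\end{equation}
Duality maps the heterotic charges $(n,w,N)$ to the D1, D5 and momentum charges of type IIB on $K3\times S^1$. Equation \eqref{Shet} is then the known growth of the D1-D5-P index at fixed momentum, called the type IIA Cardy limit \cite{CM,DGMS}. Its macroscopic derivation in \cite{DGMS} used the anomalies of a near-horizon AdS$_3$. Here it comes from the action of a saddle at finite temperature, with no AdS$_3$ region required.

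\medskip
\noindent\textbf{Sum over saddles.}
Integer shifts of the potentials identify $d$, $m$ and $s$ modulo $c$, and $q$ modulo $c\Gamma$. Let $\mathcal K_c$ be the sum of the phases in \eqref{micro} over all inequivalent labels that obey \eqref{congruence}. Define the Kloosterman sum
\begin{equation}\label{Kl}
\Kl_c^{\kappa,\delta}(x,\ell)=\sum_{a\in(\mathbb Z/c)^*}\ \sum_{s\bmod c}
\ee\!\left(\frac{a\,(\kappa s(s+1)-\delta)+\bar a\,x+\ell(s+\frac12)}{c}\right),
\end{equation}
where $a\bar a\equiv1\bmod c$. We claim that
\begin{equation}\label{sum}
\mathcal K_c=c^{\,r_\Gamma/2}\sum_{g\,|\,\gcd(n,w,\ell,c)}g^{\,2+r_\Gamma/2}\;
\Kl^{\kappa,\delta}_{c/g}\Big(\frac{nw}{g^2},\frac\ell g\Big).
\end{equation}

To prove this, impose \eqref{congruence} by inserting
\[
\frac1c\sum_{a\bmod c}\ee\Big(\frac ac\big(dm+\kappa s(s+1)+\tfrac12q^2-\delta\big)\Big).
\]
Write $g=\gcd(a,c)$, $a=ga'$ and $c=gc'$. The four remaining sums are now unconstrained.
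\begin{itemize}
\item The sum over $d$ gives $c$ if $am+n\equiv0\bmod c$, and zero otherwise. This requires $g\,|\,n$ and leaves the $g$ values $m\equiv-\bar a'n/g\bmod c'$.
\item The sum over these $m$ vanishes unless $g\,|\,w$. In that case it equals $g\,\ee(\bar a'nw/g^2c')$.
\item The sum over $s$ vanishes unless $g\,|\,\ell$. In that case it is $g$ times a sum modulo $c'$.
\item Modulo any integer, the quadratic form $q^2/2$ on $\Gamma$ is a sum of $r_\Gamma/2$ hyperbolic planes. Each plane gives $\sum_{i,j\bmod c}\ee(aij/c)=gc$.
\end{itemize}
The product of these factors, summed over $a'$ and $g$, is \eqref{sum}.

\medskip
\noindent\textbf{Type II.}
For $\gcd(N,nw)=1$, the modified elliptic genus of $\mathrm{Sym}^{Nw}(T^4)$ has coefficients \cite{MMS}
\begin{equation}\label{MMS}
\Omega=\sum_{g\,|\,\gcd(n,w,\ell)}g\;\hat c\Big(\frac{Nnw}{g^2},\frac\ell g\Big),\qquad
\sum_{x,\ell}\hat c(x,\ell)\,\ee(x\tau+\ell z)=\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^6},
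\end{equation}
up to an overall sign. For $4x>\ell^2$, the Rademacher expansion of $\hat c$ is \cite{DGM11,DGM14}
\begin{equation}\label{Rad}
\hat c(x,\ell)=C_0\sum_{c\ge1}c^{-5}\,\Kl^{1,0}_c(x,\ell)\;\tilde I_{7/2}\Big(\frac\pi c\sqrt{4x-\ell^2}\Big),
\end{equation}
with $C_0=\sqrt2\,\pi(\pi/2)^{7/2}$ and $\tilde I_\nu(t)=(t/2)^{-\nu}I_\nu(t)$. Insert \eqref{Rad} in \eqref{MMS} and collect the terms with equal Bessel argument. This gives $\Omega=\sum_c\Omega_c$, where
\begin{equation}
\Omega_c=C_0\,c^{-5}\,\tilde I_{7/2}(S/c)\sum_{g\,|\,\gcd(n,w,\ell,c)}g^6\;\Kl^{1,0}_{c/g}\Big(\frac{Nnw}{g^2},\frac\ell g\Big).
\end{equation}
If $\gcd(c',N)=1$, the substitution $a\to a\bar N$ in \eqref{Kl} shows that $\Kl^{N,0}_{c'}(x,\ell)=\Kl^{1,0}_{c'}(Nx,\ell)$. Comparing with \eqref{sum} for $r_\Gamma=8$, we obtain
\begin{equation}\label{match}
\Omega_c=C_0\,c^{-9}\,\tilde I_{7/2}(S/c)\;\mathcal K_c\qquad\text{whenever }\gcd(c,N)=1 .
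\end{equation}

Each such term of the exact index is therefore the sum of our saddle phases, times a weight that is common to all saddles of order $c$ and grows as $e^{S/c}$. The power $g^6$ is a sharp test of the set of saddles, since $g^2$ comes from the labels $(d,m,s)$ and $g^4$ from the flat gauge fields.

Kloosterman sums were obtained earlier from orbifolds of the extremal near-horizon region \cite{DGM14}, and the use of Selberg-type identities such as \eqref{sum} for non-primitive charges is due to Gomes \cite{Gomes}. Here both the summation set and the phases follow from the regularity of finite-temperature saddles, exactly in $\alpha'$.

\medskip
\noindent\textbf{Heterotic.}
For $\gcd(n,w)=1$, equation \eqref{sum} gives $\mathcal K_c=c^{12}\,\Kl_c^{N-1,1}(nw,\ell)$ for every $c$. Consider a Jacobi form of index $N-1$ with the polar term $\ee(-\tau+(N-1)z)$. Up to a power of $c$, $\mathcal K_c$ is the Kloosterman sum attached to this term, and $S/c$ is the corresponding Bessel argument \cite{GKZ}. This is the most polar term of the index $N-1$ Fourier--Jacobi coefficient of $1/\Phi_{10}$ \cite{DMZ}. The saddles thus reproduce the exponents and phases of its entire Rademacher series.

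\bigskip
Three problems remain. The first is to prove that the asymptotically flat solutions exist at every order in $\alpha'$. The second is to derive the prefactor in \eqref{match}, which we have read off from the microscopic formula. The cosets \eqref{null} turn its leading term into a genus-one computation. The third is to account for the type II terms with $\gcd(c,N)>1$ and for the less polar heterotic terms, which we have not reproduced.

\appendix

\section{On-shell Euclidean action}\label{app:action}

Normalize $\Phi$ to vanish at infinity. The action is
\begin{equation}
I_E=-\frac1{16\pi G_6}\int\!\sqrt g\,e^{-2\Phi}\mathcal L-\frac1{8\pi G_6}\oint\!\sqrt\gamma\,e^{-2\Phi}(K-K_0),
\end{equation}
where $\mathcal L$ is the Ricci scalar plus $4(\nabla\Phi)^2-\frac1{12}H^2+\dots$, and $K_0$ is the flat-space subtraction. Because $\mathcal L$ contains only derivatives of $\Phi$, the dilaton equation reads \cite{CMW}
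\begin{equation}
e^{-2\Phi}\mathcal L=\nabla_\mu\big(2\nabla^\mu e^{-2\Phi}+J^\mu\big).
\end{equation}
Here $J^\mu$ is a globally defined vector with at least three derivatives. It falls off as $r^{-5}$ and has no flux at infinity. Higher-derivative boundary terms differ from their flat-space values at the same order, and they also drop out. Hence
\begin{equation}\label{bdy}
I_E=-\frac1{8\pi G_6}\oint\Big[\partial_n\big(\sqrt\gamma\,e^{-2\Phi}\big)-\sqrt\gamma\,e^{-2\Phi}K_0\Big].
\end{equation}

Only the $r^{-2}$ terms of the fields enter, and these obey the linearized two-derivative equations. Near infinity, reduce along $(t_E,y)$. The four-dimensional dilaton is harmonic at this order, so $e^{2\Phi_4}=f\equiv1+D/r^2$. The four-dimensional Einstein metric is Ricci flat at this order. In harmonic gauge its perturbation is a constant matrix divided by $r^2$, and the gauge condition sets that matrix to zero. The string metric is therefore $f\,dx^idx^i$.

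It follows that $\sqrt\gamma\,e^{-2\Phi}=r^3f^{1/2}$ on the unit sphere, $\partial_n=f^{-1/2}\partial_r$ and $K_0=3/(rf^{1/2})$. The bracket in \eqref{bdy} tends to $-D$. With $G_6=2\pi R\,G_5$,
\begin{equation}
I_E=\frac{(2\pi R\beta)(2\pi^2)}{8\pi G_6}\,D=\frac{\pi\beta D}{4G_5}.
\end{equation}
Finally, at order $r^{-3}$ the reduced dilatino equation equates $-\partial_r\Phi_4=D/r^3$ with one half of the orthonormal component $2N\alpha'/r^3$ of $H$ on the sphere. Thus $D=N\alpha'$, which gives \eqref{IE}.

\section{Regularity of the $B$-field}\label{app:reg}

Under a frame rotation $e^{xT}$ with constant $T$, the connection becomes $e^{-xT}\omega e^{xT}+T\,dx$, and $\mathrm{CS}(\omega)$ changes by $-d\,[dx\wedge P(T,\omega)]$. Invariance of $h$ requires
\begin{equation}\label{GS}
\cB\to\cB+dx\wedge P(T,\omega).
\end{equation}
Similarly, $A\to A+q\,dx$ is accompanied by $\cB\to\cB+\frac12dx\wedge q\cdot A$. A $B$-field is regular if it is smooth in smooth local spin frames and gauges. Different patches are related by these transformations and by closed two-forms with integer periods.

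Two invariant frames differ by a function on the orbit space. This conjugates $\omega_X$, and it changes $\cB$ only by terms with a leg along the orbit space. Hence $E(X,Y)$ does not depend on the choice of invariant frame.

In an invariant frame, spinors are antiperiodic around exactly those cycles on which $\varsigma$ is odd. Rotating the frame by $e^{-(x^\phi+x^\psi)T}$ therefore gives a spin frame. Since $\varsigma(v_a)=1$, we can choose the invariant frame so that this spin frame is smooth on all three rods, away from the corners, with $T$ rotating the normal plane of each rod. Let $\cB'$ be the two-form in the spin frame. By \eqref{GS},
\begin{equation}
\cB=\cB'+\varsigma\wedge P(T,\omega).
\end{equation}
None of these changes of frame has a leg along $e_y$ at infinity, so they do not affect $b$.

On a rod the smooth connection annihilates $v_a$, so $\omega_{v_a}=T$. Therefore
\begin{align}
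E(v_a,X)&=\cB'(v_a,X)+P(T,\omega_X)-\varsigma(X)P(T,T)-P(T,\omega_X)\nonumber\\
&=\cB'(v_a,X)+\tfrac\delta2\,\varsigma(X).
\end{align}

Near a semi-infinite rod, $\cB'$ differs from a smooth invariant two-form by a closed form with integer periods. The smooth form annihilates $v_a$ on the rod, so $\cB'(v_a,\cdot\,)$ is a constant integer covector.

On the horizon we must also pass to the smooth gauge $A+q\,\varsigma$. The form $\cB'$ then contains the extra term $\frac{q^2}{2c}\,\varsigma\wedge dx^t$. Its contraction with $v$ is $\frac{q^2}{2c}dx^t-\frac{q^2}2\varsigma$, and the last term is integral because $\Gamma$ is even. This proves (i) and (ii).

Finally, $E$ is continuous at a corner, as one sees in a smooth frame there, using an orbifold chart if necessary. At the corner $\omega_{v_a}$ and $\omega_{v_b}$ rotate orthogonal planes, so $P(\omega_{v_a},\omega_{v_b})=0$. The antisymmetry of $\cB$ then gives (iii).

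\begin{thebibliography}{99}\small
\bibitem{CCMM} A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy, \emph{Microscopic origin of the Bekenstein--Hawking entropy of supersymmetric AdS$_5$ black holes}, arXiv:1810.11442.
\bibitem{IKT} L.~V.~Iliesiu, M.~Kolo\u{g}lu and G.~J.~Turiaci, \emph{Supersymmetric indices factorize}, arXiv:2107.09062.
\bibitem{GMS} S.~Georgescu, S.~Murthy and A.~Svesko, \emph{Gravitational index of the D1-D5-P black string}, arXiv:2607.16134.
\bibitem{NSV} K.~K.~Nanda, P.~Shanmugapriya and A.~Virmani, \emph{Index saddle for the D1-D5-P black string and its decoupling limit}, arXiv:2606.27093.
\bibitem{ACS} A.~H.~Anupam, C.~Chowdhury and A.~Sen, \emph{Revisiting logarithmic correction to five dimensional BPS black hole entropy}, arXiv:2308.00038.
\bibitem{CRT24} D.~Cassani, A.~Ruip\'erez and E.~Turetta, \emph{Localization of the 5D supergravity action and Euclidean saddles for the black hole index}, arXiv:2409.01332.
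\bibitem{CRT26} D.~Cassani, A.~Ruip\'erez and E.~Turetta, \emph{Decoupling saddles of the gravitational index and the Farey tail}, arXiv:2608.25438.
\bibitem{LL} J.~H.~Lee and W.~Li, \emph{Polar states in AdS$_3$ holography}, arXiv:2611.17437.
\bibitem{CRT4d} D.~Cassani, A.~Ruip\'erez and E.~Turetta, \emph{Higher-derivative corrections to flavoured BPS black hole thermodynamics and holography}, arXiv:2403.02410.
\bibitem{Ruiperez} A.~Ruip\'erez, \emph{BMPV black hole at first order in $\alpha'$}, arXiv:2606.31987.
\bibitem{Cai} Y.~Cai, S.~Jayaprakash, J.~T.~Liu, Y.~Pang and R.~J.~Saskowski, \emph{BMPV black holes in higher-derivative supergravity}, arXiv:2608.21127.
\bibitem{CT} D.~Cassani and E.~Turetta, \emph{The black hole at the end of the cone: localizing the anomaly polynomial on toric geometries}, arXiv:2606.16986.
\bibitem{GGPS} F.~Gaar, J.~P.~Gauntlett, J.~Park and J.~Sparks, \emph{The superconformal index and localizing higher derivative supergravity}, arXiv:2604.09490.
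\bibitem{OSV} N.~Bobev, J.~Boruch, L.~V.~Iliesiu and D.~Maskalaniec, \emph{Proving the OSV conjecture with the gravitational path integral}, arXiv:2610.12550.
\bibitem{CMT} Y.~Chen, S.~Murthy and G.~J.~Turiaci, \emph{Gravitational index of the heterotic string}, arXiv:2402.03297.
\bibitem{TM} \emph{Temperature and moduli independence of the supersymmetric index from gravity}, arXiv:2610.02306.
\bibitem{MM} E.~J.~Martinec and S.~Massai, \emph{String theory of supertubes}, arXiv:1705.10844.
\bibitem{MMT} E.~J.~Martinec, S.~Massai and D.~Turton, \emph{String dynamics in NS5-F1-P geometries}, arXiv:1803.08505.
\bibitem{BIKT} D.~Bufalini, S.~Iguri, N.~Kovensky and D.~Turton, \emph{Black hole microstates from the worldsheet}, arXiv:2105.02255.
\bibitem{MT} S.~Massai and E.~Turetta, \emph{Three-charge black holes from the worldsheet}, arXiv:2511.02499.
\bibitem{GK} A.~Giveon and D.~Kutasov, \emph{The charged black hole/string transition}, hep-th/0510211.
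\bibitem{CMW} Y.~Chen, J.~Maldacena and E.~Witten, \emph{On the black hole/string transition}, arXiv:2109.08563.
\bibitem{CHS} C.~G.~Callan, J.~A.~Harvey and A.~Strominger, \emph{Supersymmetric string solitons}, hep-th/9112030.
\bibitem{DGMS} A.~Dabholkar, J.~Gomes, S.~Murthy and A.~Sen, \emph{Supersymmetric index from black hole entropy}, arXiv:1009.3226.
\bibitem{KLL} D.~Kutasov, F.~Larsen and R.~G.~Leigh, \emph{String theory in magnetic monopole backgrounds}, hep-th/9812027.
\bibitem{KKK} V.~Kazakov, I.~Kostov and D.~Kutasov, \emph{A matrix model for the two-dimensional black hole}, hep-th/0101011.
\bibitem{CM} A.~Castro and S.~Murthy, \emph{Corrections to the statistical entropy of five dimensional black holes}, arXiv:0807.0237.
\bibitem{MMS} J.~Maldacena, G.~Moore and A.~Strominger, \emph{Counting BPS black holes in toroidal type II string theory}, hep-th/9903163.
\bibitem{DGM11} A.~Dabholkar, J.~Gomes and S.~Murthy, \emph{Localization \& exact holography}, arXiv:1111.1161.
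\bibitem{DGM14} A.~Dabholkar, J.~Gomes and S.~Murthy, \emph{Nonperturbative black hole entropy and Kloosterman sums}, arXiv:1404.0033.
\bibitem{Gomes} J.~Gomes, \emph{U-duality invariant quantum entropy from sums of Kloosterman sums}, arXiv:1709.06579.
\bibitem{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math.\ Ann.\ \textbf{278} (1987) 497.
\bibitem{DMZ} A.~Dabholkar, S.~Murthy and D.~Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\end{thebibliography}

\end{document}
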